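\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\co}{co}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title[A gap theorem for the analytic numerical index]{Complex extreme points and a gap theorem for the analytic numerical index with applications to polynomial numerical indices}
\author{Claude}
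\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a blow-up method at complex extreme points, we show that an $n$-dimensional complex Banach space whose analytic numerical index is greater than $1/2$ is isometric to $\ell_\infty^n$. No symmetry or regularity of the norm is assumed. The constant is optimal: in each dimension $n\geq2$, the values of the analytic numerical index form exactly the set $[0,1/2]\cup\{1\}$.

As an application, the polynomial numerical indices of any finite dimensional complex space other than $\ell_\infty^n$ decrease to a limit which is at most $1/2$. We also obtain a stability theorem for the Banach--Mazur distance.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $X$ be a complex Banach space with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. For $x\in S_X$ put
\[ D(x)=\{f\in B_{X^*}: f(x)=1\}.\]
The norm of a continuous polynomial $P:X\to X$ is its supremum on $B_X$, and its \emph{numerical radius} is
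\[ v(P)=\sup\{|f(P(x))|: x\in S_X,\ f\in D(x)\}.\]
The infimum of $v(P)$ over the $k$-homogeneous polynomials of norm one is the \emph{polynomial numerical index} $n^{(k)}(X)$ of \cite{CGKM06}. The infimum over all polynomials of norm one is the \emph{analytic numerical index} $n_a(X)$. The number $n(X)=n^{(1)}(X)$ is the classical numerical index.

Problem 43 of \cite{KMP06} asks which complex spaces have all their polynomial numerical indices equal to one. For spaces with the Radon--Nikod\'ym property, Lee \cite{Lee08} gave criteria for $n^{(k)}(X)=1$ and for $n_a(X)=1$ in terms of strongly norm attaining points and strong peak points. Kim and Lee \cite[Theorem~4.6, Corollary~5.2]{KL08} combined them with Reisner's description of CL-spaces by graphs. They proved that an $n$-dimensional space with an \emph{absolute norm} and analytic numerical index \emph{equal to one} is $\ell_\infty^n$, and the same for $n^{(k)}$ with $k\geq 2$. Extensions to infinite dimensional spaces with an absolute norm are given in \cite{LMM11,LM12}.

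These results say nothing about an index smaller than one. The classical index gives no reason to expect rigidity there, since it takes every value in $[1/e,1]$ on complex spaces \cite{DMPW70}. A dichotomy is known in the presence of an algebraic structure: the numerical index of a $C^*$-algebra or a $JB^*$-algebra is either $1$ or $1/2$ \cite{Hur77,KMR01}. We prove that the analytic index has a dichotomy of this kind for \emph{every} norm on $\C^n$:
\begin{quote}
\emph{Either $X$ is isometric to $\ell_\infty^n$, or $n_a(X)\leq 1/2$.}
\end{quote}
This is Theorem~\ref{thm:main}. It contains the finite dimensional case of Problem 43, with $1$ replaced by any constant greater than $1/2$.

The paper is arranged as follows. In section 2, we express $n_a(X)$ through the sets $D(u)$, where $u$ is a complex extreme point of $B_X$, and show that it is the limit of $n^{(k)}(X)$.

In section 3, we assume $n_a(X)>1/2$ and study the set of complex extreme points near a point at which $D(u)$ is totally real. We show that it is an $n$-dimensional graph with a second order expansion. The quadratic term is a commutative product, and its multiplication operators generate automorphisms of a cone. In section 4, we prove that $D(u)$ is in fact always totally real. The constant $1/2$ appears here for the first time, through the angle $\pi/3$.

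In section 5, we use the idempotents of the product to find discs in the unit sphere. If such a disc does not split off, then half a turn along its boundary produces a vector which behaves like a nilpotent $2\times2$ matrix. This gives the constant $1/2$ a second time and completes the proof. In the last part, we determine all values of the index and prove the stability theorem.

Some of the tools are classical. Rescaling a convex domain at a boundary point is the scaling method of several complex variables. The link between products and automorphism groups of cones, and the Peirce decomposition, come from the Koecher--Vinberg theory (see \cite{FK94}). In our situation the cone is not known beforehand to be homogeneous, and we give direct proofs of the algebraic facts that are needed. For standard facts on convex sets and functions we refer to \cite{Roc70}.

From now on $X$ has finite dimension $n$. For a closed convex set $M\subset X$ and $z\in M$, consider the complex subspace
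\[ T_M(z)=\{d\in X: z+\zeta d\in M \text{ for all sufficiently small }\zeta\in\C\}.\]
We call $z$ a \emph{complex extreme point} of $M$, and write $z\in\ext_\C M$, if $T_M(z)=\{0\}$. If $\Phi$ is a face of $M$ and $z\in\Phi$, then $T_\Phi(z)=T_M(z)$. If $z$ is an inner point of a segment $[z',z'']\subset M$, then $T_M(z')\subset T_M(z)$. Consequently, if $0\neq d\in T_M(z)$ and $z'$ is a boundary point of the planar set $M\cap(z+\C d)$, then
\begin{equation}\label{eq:drop}
T_M(z')\subsetneq T_M(z).
\end{equation}

We use the following theorem of Arenson \cite{Are83}: for a compact convex $M$, the Choquet boundary of the uniform closure of the polynomials on $M$ is $\ext_\C M$. Since $M$ is metrizable, each complex extreme point is therefore a peak point for this algebra. Also, the modulus of each scalar polynomial attains its maximum on $M$ at a complex extreme point.

\section{Complex extreme points and the analytic numerical index}

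A compact set $F\subset B_{X^*}$ is said to be \emph{$c$-norming} if $\max_{f\in F}|f(y)|\geq c\|y\|$ for all $y\in X$. The next formula is a quantitative form of Lee's criterion, and it is proved by the same use of peak functions.

\begin{prop}\label{prop:formula}
Let $c(X)$ be the largest $c\geq0$ such that $D(u)$ is $c$-norming for every $u\in\ext_\C B_X$. Then the sequence $n^{(k)}(X)$ is nonincreasing, and
\[ n_a(X)=\lim_k n^{(k)}(X)=c(X).\]
\end{prop}

\begin{proof}
Suppose that $P$ is $k$-homogeneous and attains its norm at $x\in S_X$. For $f\in D(x)$ we have $\|fP\|=\|P\|$ and $v(fP)\leq v(P)$. This gives the known monotonicity. Every polynomial $P:X\to X$ attains its norm at some $u\in\ext_\C B_X$, and then $v(P)\geq c(X)\|P(u)\|$. So $c(X)\leq n_a(X)\leq c$, where $c=\lim_k n^{(k)}(X)$.

For the reverse inequality we may assume $c>0$. Fix $u\in\ext_\C B_X$ and $y\in S_X$. Let $U$ be an open neighborhood of $u$ which is invariant under unimodular scalars and does not contain $0$. Choose a polynomial $p$, of degree $d$ say, with $p(u)=1$ and $|p|\leq 1/2$ on $B_X\setminus U$. By the Cauchy estimates, each homogeneous component of $p^m$ is bounded by $2^{-m}$ on $B_X\setminus U$. One of them has modulus at least $1/(md+1)$ at $u$. For large $m$, a power of a multiple of this component is a nonconstant homogeneous polynomial $r$ with $\|r\|=1$ and $|r|<c$ on $B_X\setminus U$.

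Since $v(r(\cdot)y)\geq c$, there are $x\in U\cap S_X$ and $f\in D(x)$ with $|f(y)|\geq c$. Letting $U$ shrink to the circle through $u$, we find $f\in D(u)$ with $|f(y)|\geq c$.
\end{proof}

We need two lemmas on convex sets. Limits of closed sets are understood in the sense of Kuratowski. Recall that every sequence of closed convex sets which meet a fixed bounded set has a subsequence converging to a nonempty closed convex set.

\begin{lem}\label{lem:limit}
If closed convex sets $M_j$ converge to $M$, then each $z\in\ext_\C M$ is the limit of a sequence $z_j\in\ext_\C M_j$.
\end{lem}

\begin{proof}
Let $U$ be a closed ball centered at $z$. By Arenson's theorem there is a polynomial $p$ with $|p(z)|>1$ and $|p|<1$ on $M\cap\partial U$. For large $j$, the maximum of $|p|$ on $M_j\cap U$ is attained only in the interior of $U$. It is attained at a complex extreme point of $M_j\cap U$, which is then a complex extreme point of $M_j$.
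\end{proof}

A \emph{real form} of $X$ is a real subspace $H$ with $X=H\oplus iH$. Given a real form, we write $z=\RE z+i\IM z$ with $\RE z,\IM z\in H$.

\begin{lem}\label{lem:tube}
Let $M$ be a nonempty closed convex set which contains no complex line.
\begin{enumerate}
\item[(a)] The set $\ext_\C M$ is nonempty, and a complex subspace which contains it contains $M$.
\item[(b)] Let $H$ be a real form of $X$. Suppose that $\ext_\C M\subset iH$ and that $\RE M$ contains no line. Then, for every $z\in M$, the set $M$ is invariant under the translations by $it\RE z$, $t\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:drop}, $\ext_\C M\neq\emptyset$. The other assertions are proved for $z\in M$ by induction on $\dim T_M(z)$, and they are clear when this dimension is zero. Otherwise take $0\neq d\in T_M(z)$ and put $\Omega=M\cap(z+\C d)$. By \eqref{eq:drop}, the induction hypothesis applies to the points of $\partial\Omega$. There are at least two such points, and (a) follows.

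For (b), let $\Lambda$ be the lineality space of $M$. We must show that $i\RE z\in\Lambda$. If $\Omega$ is not a half-plane, then $z\in\co\partial\Omega$ and we are done. If $\Omega$ is a half-plane, then the direction of $\partial\Omega$ belongs to $\Lambda$. Since $\RE M$ contains no line, this direction is $ia$ with $a\in H$. So $z=z'+ta$ for some $z'\in\partial\Omega$ and $t\in\R$, and $i\RE z=i\RE z'+tia\in\Lambda$.
\end{proof}

\section{Local structure near a totally real point}

In sections 3 and 4, and in section 5 up to Theorem~\ref{thm:main}, we assume that
\[ n\geq2\qquad\text{and}\qquad c:=c(X)>1/2.\]

\begin{lem}\label{lem:angle}
Let $e\in S_X$, and let $F,F'$ be $c$-norming subsets of $D(e)$. Suppose that $y\neq0$, that $f(y)\geq0$ for all $f\in F$, and that $e^{-i\theta}f(y)\geq0$ for all $f\in F'$. Then $\cos\theta>1/2$.
\end{lem}

\begin{proof}
By symmetry and scaling, assume that
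\[ 1=\max_{f\in F}|f(y)|\leq s=\max_{f\in F'}|f(y)|.\]
For $|\alpha|=|\gamma|=1$, the vector $w=\alpha(e-y)+\gamma y$ satisfies $|f(w)|\leq1$ on $F$. Hence $\|w\|\leq 1/c<2$. Take $f\in F'$ with $f(y)=se^{i\theta}$. For suitable $\alpha,\gamma$ we have $|f(w)|=|1-se^{i\theta}|+s$. If $\cos\theta\leq1/2$, then $|1-se^{i\theta}|^2\geq1+s^2-s\geq1$, and so $\|w\|\geq2$. This is a contradiction.
\end{proof}

We have to treat the ball and its iterated tangent cones together. If $e\in S_X$ and $S$ is a compact convex $c$-norming subset of $D(e)$, put
\[ G_S=\{z\in X:\RE f(z)\leq0\text{ for all }f\in S\}.\]
This cone has $-e$ in its interior, contains no complex line, and is invariant under translations by $i\R e$. Let $G$ be either $B_X$ or such a cone. For a boundary point $z$ of $G$, put
\[ N(z)=D(z)\ \text{ if } G=B_X,\qquad N(z)=\{f\in S:\RE f(z)=0\}\ \text{ if } G=G_S.\]
The normal cone of $G$ at $z$ is $\R_+N(z)$, and $N$ is upper semicontinuous.

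We say that $G$ is \emph{admissible} if $N(z)$ is $c$-norming for every $z\in\Sigma:=\ext_\C G$. Thus $B_X$ is admissible. Any point at which $N(z)$ spans $X^*$ is complex extreme. So, for admissible $G$, the set $\Sigma$ consists exactly of the points at which $N(z)$ is $c$-norming, and it is closed.

\begin{lem}\label{lem:tangent}
If $G$ is admissible and $z\in\Sigma$, then the tangent cone $G_{N(z)}$ of $G$ at $z$ is admissible.
\end{lem}

\begin{proof}
Let $w\in\ext_\C G_{N(z)}$. By Lemma~\ref{lem:limit}, there are $z_j\in\Sigma$ with $j(z_j-z)\to w$. Given $y$, choose $f_j\in N(z_j)$ with $|f_j(y)|\geq c\|y\|$, and let $f$ be a cluster point of $(f_j)$. Then $f\in N(z)$ and $|f(y)|\geq c\|y\|$. Since $\RE f_j(z_j-z)\geq0$, we get $\RE f(w)=0$.
\end{proof}

A set which spans $X^*$ over $\C$ is called \emph{totally real} if its real span has dimension $n$. A point $z\in\Sigma$ is called totally real if $N(z)$ is. In this case
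\[ H_z=\{h\in X: f(h)\in\R\text{ for all }f\in N(z)\}\]
is a real form of $X$, and
\[ C_z=\{h\in H_z: f(h)\geq0\text{ for all }f\in N(z)\}\]
is a closed convex cone containing no line. The tangent cone of $G$ at $z$ is $iH_z-C_z$.

For the rest of this section, fix an admissible $G$ and a totally real point $z_0\in\Sigma$. Write $H=H_{z_0}$, $C=C_{z_0}$ and $N=N(z_0)$. If $G=B_X$, put $e=z_0$. In both cases $f(e)=1$ on $N$, so $e$ is an interior point of $C$. We identify $H^*$ with the real span of $N$, and then the dual cone of $C$ is $\R_+N$. Fix a Euclidean norm on $H$ and extend it by $|a+ib|^2=|a|^2+|b|^2$.

\begin{lem}\label{lem:secant}
We have $|\RE(z-z')|=o(|z-z'|)$ as $z,z'\to z_0$ in $\Sigma$.
\end{lem}

\begin{proof}
Suppose that $z_j,z_j'\to z_0$ in $\Sigma$ and $(z_j-z_j')/|z_j-z_j'|\to a+ib$. The upper limits $F$ and $F'$ of $N(z_j)$ and $N(z_j')$ are $c$-norming subsets of $N$. We have $f(a)\geq0$ on $F$ and $f(a)\leq0$ on $F'$. Lemma~\ref{lem:angle} with $\theta=\pi$ gives $a=0$.
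\end{proof}

We shall use this lemma twice in the following way. Fix a neighborhood $U$ of $z_0$ such that $|\RE(z-z')|<|z-z'|/2$ for distinct $z,z'\in\Sigma\cap U$. For $w\in G\setminus\Sigma$ there is a nonzero $d\in T_G(w)$ with $|d|\leq2|\RE d|$. We call $G\cap(w+\R d)$ a \emph{real chord} through $w$. It lies in every face which contains $w$. If it is bounded and contained in $U$, then one of its endpoints $w'$ is not in $\Sigma$, and \eqref{eq:drop} gives
\begin{equation}\label{eq:descent}
\{0\}\neq T_G(w')\subsetneq T_G(w).
\end{equation}
So the passage from $w$ to $w'$ cannot be performed $n$ times in succession.

Next, let $\mathfrak g$ be the space of linear maps $L:H\to H$ such that
\begin{equation}\label{eq:cross}
f(Ly)=0\quad\text{whenever } f\in N,\ y\in C,\ f(y)=0.
\end{equation}
By the theorem of Schneider and Vidyasagar \cite{SV70}, $L\in\mathfrak g$ if and only if $e^{tL}C=C$ for all $t\in\R$. So $\mathfrak g$ is the Lie algebra of the group of linear automorphisms of $C$. It is enough to check \eqref{eq:cross} at the smooth boundary points $y$ of $C$, because the normals at any boundary point are positive combinations of limits of normals at nearby smooth points.

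The following lemma is the familiar uniqueness argument for the Levi-Civita connection.

\begin{lem}\label{lem:unique}
Let $\beta:H\times H\to H$ be symmetric and bilinear, with $\beta(h,\cdot)\in\mathfrak g$ for all $h$. If $\beta(e,\cdot)=0$, then $\beta=0$. Hence such a map $\beta$ is determined by $\beta(e,\cdot)$.
\end{lem}

\begin{proof}
The automorphisms of $C$ which fix $e$ preserve the convex body $(e-C)\cap(C-e)$. So they form a compact group and preserve an inner product. Each $\beta(h,\cdot)$ annihilates $e$ and is therefore skew for this inner product. The trilinear form $\langle\beta(h_1,h_2),h_3\rangle$ is thus symmetric in $h_1,h_2$ and skew in $h_2,h_3$. Such a form is zero.
\end{proof}

\begin{prop}\label{prop:local}
Near $z_0$, the set $\Sigma$ is the graph
\[ z(h)=z_0+ih-Q(h)\]
of a Lipschitz map $Q$ from a neighborhood of $0$ in $H$ into $C$. For each $f$ in the relative interior of $N$, the function $f\circ Q$ is convex near $0$. Moreover
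\[ Q(h)=\tfrac12\beta(h,h)+o(|h|^2),\]
where $\beta$ is symmetric and bilinear and $\beta(h,\cdot)\in\mathfrak g$ for all $h$. If $G=B_X$, then $\beta(e,\cdot)$ is the identity. If $G$ is a cone, then $\beta=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:secant}, near $z_0$ the set $\Sigma$ is the graph of a Lipschitz map $Q$ defined on some subset of $H$. Its values lie in $C$, since $G\subset z_0+iH-C$.

\emph{Step 1: the domain of $Q$ and convexity.} Fix $f$ in the relative interior of $N$, and $\delta>0$ with $f(q)\geq\delta|q|$ on $C$. Put
\[ \psi(h)=\min\{f(q): q\in H,\ z_0+ih-q\in G\}.\]
For every $\eps>0$, the vectors $ih-\eps e$ lie in the interior of the tangent cone. So $\psi$ is a finite convex function near $0$, and $0\leq\psi(h)=o(|h|)$. Let $q$ be a minimizer for $\psi(h)$ and $b\in H^*$ a subgradient of $\psi$ at $h$. Both tend to zero with $h$. The point $z=z_0+ih-q$ lies in the face $\Phi$ of $G$ on which $\RE(f-ib)$ is maximal.

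Suppose that $w,w+d\in\Phi$ and $|d|\leq2|\RE d|$. Write $q_1=\RE(z_0-w)$ and $q_2=q_1-\RE d$. These vectors lie in $C$, and $f(q_2)=f(q_1)+b(\IM d)$. Hence
\[ |d|\leq2|q_1|+2|q_2|\leq 2|q_1|+\frac2\delta\bigl(|f||q_1|+|b||d|\bigr).\]
If $|b|\leq\delta/4$, we obtain $|d|\leq K|w-z_0|$ with $K$ depending only on $f$. So a real chord through a point $w\in\Phi\setminus\Sigma$ stays within distance $(K+1)|w-z_0|$ of $z_0$. If $h$ is small and $z\notin\Sigma$, we could therefore apply \eqref{eq:descent} $n$ times, starting at $z$. This is impossible, so $z\in\Sigma$. Thus $Q$ is defined near $0$, and $f\circ Q=\psi$ there.

\emph{Step 2: limits of rescalings.} Let $r_j\to0$ and $\omega_j>0$ be such that the maps $Q_j(h)=Q(r_jh)/\omega_j$ are uniformly bounded on bounded sets and $r_j^2/\omega_j$ has a finite limit. Denote this limit by $\kappa$ if $G=B_X$, and put $\kappa=0$ if $G$ is a cone. The relative interior of $N$ contains a basis of $H^*$. By Step 1, a subsequence of $(Q_j)$ converges locally uniformly to a map $Q_\infty:H\to C$, and $f\circ Q_\infty$ is convex for every $f\in N$.

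Let $y$ be a smooth boundary point of $C$, and let $f$ be the unique element of $N$ with $f(y)=0$. We claim that $f\circ Q_\infty$ is affine on every line parallel to $y$.

Since $(G-z_0)/r_j\to iH-C$, there are $w_j\in\partial G$ with $(w_j-z_0)/r_j\to-y$. Choose $f_j\in N(w_j)$. Every cluster point of $(f_j)$ lies in $N$ and vanishes at $y$, so $f_j\to f$. Let $\Phi_j$ be the face of $G$ on which $\RE f_j$ is maximal. Along a subsequence, $(\Phi_j-z_0)/r_j$ converges to a closed convex set $M$ with $-y\in M\subset iH-C$. Lemmas~\ref{lem:limit} and~\ref{lem:secant} give $\ext_\C M\subset iH$. By Lemma~\ref{lem:tube}, $\ext_\C M$ contains a line $i(h_0+\R y)$.

Write $f_j=a_j-ib_j$ with $a_j,b_j\in H^*$, and put $b_j'=r_jb_j/\omega_j$. By Lemma~\ref{lem:limit} again, for each $t\in\R$ there are $h_j(t)\to h_0+ty$ such that $z(r_jh_j(t))\in\Phi_j$. This means that $a_j\circ Q_j-b_j'$ attains its minimum at $h_j(t)$. Comparing with its values on the unit ball centered at $h_j(0)$, we see that $(b_j')$ is bounded. If $b'$ is a cluster point, then the convex function $f\circ Q_\infty-b'$ is minimal, hence constant, on $h_0+\R y$. A convex function on $H$ which is constant on a line is constant on each parallel line. This proves the claim.

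\emph{Step 3: identification of the limit.} We have
\begin{equation}\label{eq:unit}
Q_\infty(h+te)=Q_\infty(h)+\kappa\bigl(th+\tfrac12t^2e\bigr)\qquad(h\in H,\ t\in\R).
\end{equation}
For a cone, this follows from the invariance of $\Sigma$ under $i\R e$. For the ball, the relation $e^{it}z(h)\in\Sigma$ reads
\[ Q\bigl(h\cos t+(e-Q(h))\sin t\bigr)=(1-\cos t)e+h\sin t+Q(h)\cos t.\]
Replacing $(t,h)$ by $(r_jt,r_jh)$ and dividing by $\omega_j$ gives \eqref{eq:unit} in the limit.

Convolve $Q_\infty$ with a smooth probability density of compact support, and let $\beta$ be the second derivative of the result at any point. For $y,f$ as in Step 2, the form $f\circ\beta$ is positive semidefinite and $f(\beta(y,y))=0$. Hence $f(\beta(h,y))=0$ for all $h$, that is, $\beta(h,\cdot)\in\mathfrak g$. By \eqref{eq:unit}, $\beta(e,\cdot)=\kappa I$. Lemma~\ref{lem:unique} shows that $\beta$ depends only on $\kappa$, and that $\beta=0$ if $\kappa=0$. So $Q_\infty$ is a polynomial with second derivative $\beta$. It vanishes at $0$ and takes its values in $C$, whence $Q_\infty(h)=\frac12\beta(h,h)$.

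\emph{Step 4: the order of $Q$.} Put $m(r)=\max_{|h|\leq r}|Q(h)|$ for $0<r\leq r_0$, with $r_0$ small. Suppose that $m(r)/r^2$ is unbounded. Then we can choose $r_j\to0$ with
\[ \frac{m(r_j)}{r_j^2}=\max_{r_j\leq r\leq r_0}\frac{m(r)}{r^2}\longrightarrow\infty.\]
With $\omega_j=m(r_j)$ we have $|Q_j(h)|\leq\max\{1,|h|^2\}$ for $|h|\leq r_0/r_j$, and $\kappa=0$. Step 3 gives $Q_\infty=0$, although $\max_{|h|\leq1}|Q_j(h)|=1$. This contradiction shows that $Q(h)=O(|h|^2)$.

We may therefore apply Steps 2 and 3 to any sequence $r_j\to0$, with $\omega_j=r_j^2$. All subsequential limits are equal to the same map $\frac12\beta(h,h)$, where $\kappa=1$ for the ball and $\kappa=0$ for a cone. This completes the proof.
\end{proof}

\begin{rem}\label{rem:nearby}
Suppose that all points of $\Sigma$ near $z_0$ are totally real, and let $h$ be small. By the proposition, $\Sigma$ has the tangent space $iH_{z(h)}$ at $z(h)$. By Lemma~\ref{lem:secant}, this space is a graph over $iH$. Hence $Q$ is differentiable at $h$, and
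\begin{equation}\label{eq:tangent}
H_{z(h)}=\{a+iQ'(h)a: a\in H\}.
\end{equation}
The functions $f(Q(r\,\cdot))/r^2$ are convex for $f$ in the relative interior of $N$, so their gradients converge as $r\to0$. This gives
\begin{equation}\label{eq:derivative}
Q'(h)=\beta(h,\cdot)+o(|h|).
\end{equation}

If $G$ is a cone, the proposition at $z(h)$ gives more, namely
\[ Q(h+a)=Q(h)+Q'(h)a+o(|a|^2)\]
for every small $h$. A continuous function of one variable whose second symmetric derivative vanishes everywhere is affine (Schwarz). So $Q=0$, and $\Sigma$ coincides with $z_0+iH$ near $z_0$.
\end{rem}

\section{Tangent cones at complex extreme points}

\begin{thm}\label{thm:real}
The set $D(u)$ is totally real for every $u\in\ext_\C B_X$.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{lem:tangent}, there is an admissible cone $G=G_S$ such that $S$ is not totally real. Choose one for which $\dim S$ is minimal. Its lineality space
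\[ \Lambda=\{z:\RE f(z)=0\text{ for all }f\in S\}\]
satisfies $\Lambda\cap i\Lambda=\{0\}$ and $\dim_\R\Lambda<n$. If $z\in\Sigma\setminus\Lambda$, then $N(z)$ is a proper face of $S$. By Lemma~\ref{lem:tangent} and minimality, $z$ is totally real.

We first show that $\dim_\R\Lambda=n-1$. The complex subspace $\Lambda+i\Lambda$ is proper and $G$ has interior points. So Lemma~\ref{lem:tube}(a) provides a point $z\in\Sigma\setminus\Lambda$. The $n$-dimensional real space $V=iH_z$ contains $z$ and $\Lambda$. Let $w\in(G\cap V)\setminus\Lambda$. Then $N(w)\supset N(z)$, so $w\in\Sigma$ and $H_w=H_z$. By Remark~\ref{rem:nearby}, $w$ is an interior point of $G\cap V$ relative to $V$. Thus $G\cap V$ has nonempty interior in $V$, and its boundary lies in $\Lambda$. Since $V\not\subset\Lambda$, it is not all of $V$. Hence $\Lambda$ separates $V$, and it is a hyperplane of $V$.

It follows that $\Lambda+i\Lambda=\ker\varphi$ for a nonzero $\varphi\in X^*$. We have $\varphi(e)=0$, because $ie\in\Lambda$. So no nonzero multiple of $\varphi$ belongs to $\R_+S$, and therefore $\varphi(G)=\C$.

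The closed convex cone $G/\Lambda$ contains no line, so it is generated by its extreme rays. Since $\varphi(G)=\C$, there are three extreme rays on which $\varphi$ is nonzero and has distinct arguments. Two of them have generators $z,z'\in G$ with
\[ \varphi(z')=\lambda\varphi(z)\neq0,\qquad\lambda=e^{i\alpha},\quad0<\alpha\leq2\pi/3.\]
The point $z$ is complex extreme. Indeed, $\R_+z+\Lambda$ is a face of $G$. If $d$ and $id$ both lie in $\R z+\Lambda$, then $\varphi(d)=0$, so $d\in\Lambda\cap i\Lambda=\{0\}$. The same holds for $z'$.

Now $z'-\lambda z\in\Lambda+i\Lambda=\Lambda+\lambda\Lambda$. Adding elements of $\Lambda$ to $z$ and $z'$ does not change $N(z)$ and $N(z')$, so we may assume that $z'=\lambda z$. For $f\in S$, the number $f(z)$ then lies in the sector
\[ \{\zeta\in\C:\RE\zeta\leq0,\ \RE(\lambda\zeta)\leq0\},\]
whose opening is $\pi-\alpha\geq\pi/3$. It lies on one of the two bounding rays if $f\in N(z)$, and on the other if $f\in N(z')$. Both sets are $c$-norming, and this contradicts Lemma~\ref{lem:angle}.
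\end{proof}

\section{Discs in the unit sphere and the gap theorem}

In this section $G=B_X$ and $\Sigma=\ext_\C B_X$. Every $u\in\Sigma$ is an extreme point of $B_X$, since $D(u)$ spans $X^*$. By Theorem~\ref{thm:real} and Proposition~\ref{prop:local}, $H_u$ carries a commutative product
\[ h\circ h'=L_hh'=\beta(h,h')\]
with unit $u$. Squares belong to $C_u$, and $L_h\in\mathfrak g$ for all $h$.

\begin{lem}\label{lem:peirce}
Let $y\in H_u$ satisfy $y\circ y=y\neq0$. Put $x=u-y$ and
\[ \Gamma_0=\{f\in D(u):f(y)=0\},\qquad\Gamma_1=\{f\in D(u):f(x)=0\}.\]
Then $H_u=E_0\oplus E_{1/2}\oplus E_1$, where $E_\lambda=\ker(L_y-\lambda I)$. The corresponding projections $P_0$ and $P_1$ map $C_u$ into itself. The set $\Gamma_1$ is nonempty, and the annihilator of $\Gamma_0\cup\Gamma_1$ in $X$ is $E_{1/2}+iE_{1/2}$.
\end{lem}

\begin{proof}
For $h\in H_u$, the commutator $\Delta=[L_y,L_h]$ lies in $\mathfrak g$ and annihilates $u$. So $e^{t\Delta}$ preserves $C_u$ and $u$, and by Lemma~\ref{lem:unique} it preserves the product. Hence $\Delta$ is a derivation, and $\Delta y=2L_y\Delta y$. Since $\Delta y=L_y^2h-L_yh$, we obtain
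\[ (2L_y-I)(L_y^2-L_y)=0.\]
This gives the decomposition. The maps
\[ P_0=\lim_{t\to-\infty}e^{tL_y},\qquad P_1=\lim_{t\to\infty}e^{-t}e^{tL_y}\]
send $C_u$ into itself.

Note that $y\in E_1$ and $x\in E_0$. So for $f\in D(u)$, the functional $f\circ P_j$ is zero or a positive multiple of an element of $\Gamma_j$, $j=0,1$. It follows that $\Gamma_1\neq\emptyset$, and that a vector of $H_u$ annihilated by $\Gamma_0\cup\Gamma_1$ lies in $E_{1/2}$.

Conversely, $x$ and $y$ are their own squares, so they belong to $C_u$. By \eqref{eq:cross}, $f(y\circ h)=0$ for $f\in\Gamma_0$, and $f(x\circ h)=0$ for $f\in\Gamma_1$. For $h\in E_{1/2}$, both products equal $h/2$.
\end{proof}

Let $\Omega$ be the intersection of $B_X$ with a complex line. We call $\Omega$ an \emph{edge} if it has interior points in this line and its boundary lies in $\Sigma$.

\begin{lem}\label{lem:round}
Every edge has the form $\{x+\zeta y:|\zeta|\leq1\}$ with $\|y\|=1$. For $|\zeta|=1$, the vector $\zeta y$ is an idempotent of $H_{x+\zeta y}$.
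\end{lem}

\begin{proof}
Let $\Omega$ be an edge and $u\in\partial\Omega$. The limiting secant directions of $\partial\Omega$ at $u$ lie in $iH_u$, which contains no complex line. So $\partial\Omega$ has a tangent at $u$. Near $u$ it has the form
\[ u+isy-g(s)y,\qquad s\in\R,\]
with $0\neq y\in C_u$ and $g$ convex. Then $g(s)y=Q(sy)$. Consequently $g(s)=\lambda s^2/2+o(s^2)$ for some $\lambda$, and $y\circ y=\lambda y$. Choose $f\in D(u)$ with $f(y)>0$. Since $|f|\leq1$ on $\partial\Omega$, we have $\lambda\geq f(y)>0$. After rescaling $y$ we may assume $\lambda=1$.

Put $x=u-y$ and take $\varphi\in\Gamma_1$. Then $\varphi(x+\zeta y)=\zeta$. So $\Omega$ is contained in the disc $\{x+\zeta y:|\zeta|\leq1\}$, which is the osculating disc of $\partial\Omega$ at $u$.

This holds at every boundary point. Fix a Euclidean coordinate on the line, and let $R$ be the circumradius of $\Omega$. Every osculating disc has radius at least $R$. By convexity, the tangent angle of $\partial\Omega$ is an everywhere differentiable function of arclength, with derivative at most $1/R$. So $\partial\Omega$ has length at least $2\pi R$. A proper closed convex subset of a disc has smaller perimeter than the disc. Hence $\Omega$ is a disc, and it coincides with each of its osculating discs. Finally, $1=\varphi(y)\leq\|y\|\leq1$, because $x\pm y\in B_X$.
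\end{proof}

\begin{lem}\label{lem:central}
For the idempotents in Lemma~\ref{lem:round}, we have $E_{1/2}=\{0\}$.
\end{lem}

\begin{proof}
Put $u_\theta=x+e^{i\theta}y$. Let $L^\theta$ be the multiplication by $e^{i\theta}y$ in $H_{u_\theta}$, extended to a complex linear map of $X$. Let $\sigma_\theta$ be the conjugate linear involution which fixes $H_{u_\theta}$. By \eqref{eq:tangent} and \eqref{eq:derivative},
\[ H_{u_{\theta+s}}=\bigl(I+isL^\theta+o(s)\bigr)H_{u_\theta}.\]
Since $L^\theta$ commutes with $\sigma_\theta$, it follows that
\[ \frac{d}{d\theta}\sigma_\theta=2iL^\theta\sigma_\theta.\]

The set $\Gamma_0$ at $u_\theta$ does not depend on $\theta$, and the set $\Gamma_1$ is only multiplied by $e^{-i\theta}$. By Lemma~\ref{lem:peirce}, the complex space $W=E_{1/2}+iE_{1/2}$ is therefore the same for all $\theta$. It is invariant under $\sigma_\theta$, and $L^\theta=\frac12I$ on it. Hence $\sigma_\theta=e^{i\theta}\sigma_0$ on $W$. In particular,
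\[ W\cap H_{u_\pi}=i\,(W\cap H_{u_0}).\]

Suppose that $0\neq w\in W\cap H_{u_0}$, and put
\[ m=\max_{f\in D(u_0)}|f(w)|,\qquad m'=\max_{f\in D(u_\pi)}|f(w)|.\]
Both numbers are positive. Replacing $(y,w)$ by $(-y,iw)$ if necessary, we may assume $m\leq m'$.

Let $f\in D(u_0)$ and $t=f(y)\in[0,1]$. For $s\in\R$, the functional $f\circ e^{sL^0}$ is nonnegative on $C_{u_0}$, so it belongs to $\R_+D(u_0)$. Its values at $u_0$ and $w$ are $e^st+1-t$ and $e^{s/2}f(w)$. Thus
\[ |f(w)|\leq m\inf_{s\in\R}\bigl(e^{s/2}t+e^{-s/2}(1-t)\bigr)=2m\sqrt{t(1-t)}.\]
For the two vectors $z_\pm=m(x-y)\pm iw$ we obtain
\[ |f(z_\pm)|^2=m^2(1-2t)^2+f(w)^2\leq m^2.\]
So $\|z_\pm\|\leq m/c<2m$.

On the other hand, $x-y=u_\pi$ and $iw\in H_{u_\pi}$. For $f\in D(u_\pi)$ we have $f(z_\pm)=m\pm f(iw)$, where $f(iw)$ is real. Hence one of the vectors $z_\pm$ has norm at least $m+m'\geq2m$. This is a contradiction.
\end{proof}

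\begin{lem}\label{lem:exist}
Let $u\in\Sigma$, and let $y\in S_X$ generate an exposed ray of $C_u$. Then $\{u-y+\zeta y:|\zeta|\leq1\}$ is an edge.
\end{lem}

\begin{proof}
Choose $f\in D(u)$ whose zero set in $C_u$ is $\R_+y$. For $g\in X^*$, let $\Phi_g$ be the face of $B_X$ on which $\RE g$ is maximal. We claim that $\Phi_f\neq\{u\}$.

Suppose that $\Phi_f=\{u\}$. Then $\Phi_g$ tends to $\{u\}$ as $g\to f$. For $g$ near $f$, the face $\Phi_g$ lies in the neighborhood $U$ used in \eqref{eq:descent}, and so do the real chords through its points. Therefore $\Phi_g\subset\Sigma$ for all $g$ near $f$.

Now take $g\in H_u^*$ close to $f$ with $g(y)<0$, and put
\[ \psi_g(h)=\min\{g(q):q\in H_u,\ u+ih-q\in B_X\}.\]
Since $g$ is negative at some interior point of $C_u$, we have $\psi_g(0)<0$. As $g\to f$, the convex functions $\psi_g$ converge to $\psi_f$ uniformly near $0$. Also $0\leq\psi_f(h)\leq f(Q(h))=o(|h|)$. So any subgradient $b$ of $\psi_g$ at $0$ tends to zero. Let $q$ be a minimizer for $\psi_g(0)$. Then $u-q\in\Phi_{g-ib}$, so $u-q$ is a point of $\Sigma$ close to $u$. Hence $q=Q(0)=0$, which contradicts $g(q)<0$. The claim is proved.

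For $z\in\Phi_f$ we have $\RE(u-z)\in\R_+y$, and so $T_{B_X}(z)\subset\C y$. Thus for every $z\in\Phi_f$, the set $B_X\cap(z+\C y)$ is an edge as soon as it has interior points, by \eqref{eq:drop}. The inner points of a segment of $\Phi_f$ ending at $u$ are not extreme, so they are not in $\Sigma$. Each of them therefore lies in an edge parallel to $y$, which is a disc of radius one by Lemma~\ref{lem:round}. Letting the point tend to $u$, we see that $B_X\cap(u+\C y)$ contains a disc. So it is an edge, with $u$ on its boundary. By Lemma~\ref{lem:round}, its center is $u-\zeta y$ with $|\zeta|=1$ and $\zeta y\in C_u$. Hence $\zeta=1$.
\end{proof}

We now drop the standing assumption and prove the main result.

\begin{thm}\label{thm:main}
For an $n$-dimensional complex Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $n_a(X)>1/2$.
\item[(b)] $\inf_kn^{(k)}(X)>1/2$.
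\item[(c)] There is $c>1/2$ such that $D(u)$ is $c$-norming for every complex extreme point $u$ of $B_X$.
\item[(d)] $X$ is isometric to $\ell_\infty^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (a), (b) and (c) are equivalent by Proposition~\ref{prop:formula}. The complex extreme points of the polydisc have unimodular coordinates, so (d) implies (c) with $c=1$. Assume (c). We may suppose that $n\geq2$, so the preceding results apply.

Let $u\in\Sigma$, and let $y\in S_X$ generate an exposed ray of $C_u$. By Lemmas~\ref{lem:exist}, \ref{lem:round} and~\ref{lem:central}, $y$ is an idempotent with $P_0+P_1=I$. If $q\in C_u$, then $ru-q\in C_u$ for large $r$. So both $P_1q$ and $ry-P_1q$ belong to $C_u$, which forces $P_1q\in\R_+y$. Hence $P_1=\varphi(\cdot)y$, where $\varphi\in D(u)$ and $\varphi(y)=1$. If $y'$ generates another extreme ray, then the decomposition $y'=P_0y'+\varphi(y')y$ shows that $\varphi(y')=0$.

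Thus the unit generators of the exposed rays have biorthogonal functionals, and there are at most $n$ of them. By Straszewicz's theorem they generate $C_u$. So they form a basis $y_1,\dots,y_n$ of $H_u$, with dual basis $\varphi_1,\dots,\varphi_n$, and
\begin{equation}\label{eq:simplex}
D(u)=\co\{\varphi_1,\dots,\varphi_n\},\qquad u=y_1+\dots+y_n.
\end{equation}
The $\varphi_j$ are the vertices of a face of $B_{X^*}$, so they are extreme points of $B_{X^*}$.

Let $|\zeta|=1$. By Lemma~\ref{lem:exist}, the point $u'=\zeta y_1+y_2+\dots+y_n$ belongs to $\Sigma$. The $n$ extreme functionals $\bar\zeta\varphi_1,\varphi_2,\dots,\varphi_n$ lie in $D(u')$. By \eqref{eq:simplex} applied to $u'$, they are the vertices of $D(u')$. So the basis attached to $u'$ is $\zeta y_1,y_2,\dots,y_n$. Repeating the argument for the other coordinates, we find that $\sum_j\zeta_jy_j\in B_X$ whenever all $|\zeta_j|=1$. Since the $\varphi_j$ have norm one, we conclude that
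\[ \Bigl\|\sum_{j=1}^n\zeta_jy_j\Bigr\|=\max_j|\zeta_j|\]
for all scalars $\zeta_1,\dots,\zeta_n$. This is (d).
\end{proof}

\section{Values of the index and stability}

\begin{cor}\label{cor:values}
For every $n\geq2$,
\[ \{n_a(X):\dim X=n\}=\Bigl\{\lim_kn^{(k)}(X):\dim X=n\Bigr\}=\Bigl[0,\frac12\Bigr]\cup\{1\}.\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:formula}, it remains to realize each number of $[0,1/2]$ as $c(X)$. The definition gives $c(X\oplus_\infty\C)=c(X)$, so it is enough to consider $n=2$. The point $(1/2,1/2)$ is a complex extreme point of the unit ball of $\ell_1^2$ and has only one norming functional. Hence $c(\ell_1^2)=0$.

For $0<t\leq1$, let $X_t$ be $\C^2$ with the norm
\[ \|(z_1,z_2)\|=\max\{|z_1|,\ |z_2|,\ |z_1+z_2|/t\}.\]
A point of the ball is complex extreme exactly when at least two of these three numbers equal one. If the first two are at most one, the norm is at most $2/t$. If the third and one of the others are at most one, the norm is at most $1+t\leq2/t$. So $c(X_t)\geq t/2$. Taking $u=(1,-1)$ and $y=(1,1)$ shows that $c(X_t)=t/2$.
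\end{proof}

\begin{rem}
The constant $1/2$ entered the proof in two different ways, and each is sharp. The space $X_1$ above has complex extreme points at which $D(u)$ is a triangle that is not totally real. So Theorem~\ref{thm:real} fails for $c=1/2$.

Now let $X$ be the space of $2\times2$ matrices with the operator norm. Its complex extreme points are the unitary matrices, and each $D(u)$ is totally real. The norm of a matrix is at most twice its numerical radius, with equality for nilpotent matrices, so $n_a(X)=1/2$. In this example it is Lemma~\ref{lem:central} that fails.
\end{rem}

The theorem also gives information about a single degree. We write $d(X,Y)$ for the Banach--Mazur distance.

\begin{cor}\label{cor:stable}
For every $n$ and $\eps>0$ there is $k$ with the following property. If $X$ is an $n$-dimensional complex Banach space and $n^{(k)}(X)\geq\frac12+\eps$, then $d(X,\ell_\infty^n)<1+\eps$.
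\end{cor}

\begin{proof}
Suppose that norms $\|\cdot\|_j$ on $\C^n$ converge to a norm $\|\cdot\|$, and fix a polynomial $P$. Limits of pairs $(x,f)$ with $f\in D(x)$ are again such pairs. So the numerical radii satisfy $\limsup_jv_j(P)\leq v(P)$, while $\|P\|_j\to\|P\|$. Hence $n^{(k)}$ is upper semicontinuous on the Banach--Mazur compactum. The sets
\[ \{X: n^{(k)}(X)\geq\tfrac12+\eps,\ d(X,\ell_\infty^n)\geq1+\eps\}\]
are therefore compact, and they decrease with $k$. Their intersection is empty by Theorem~\ref{thm:main}, so one of them is empty.
\end{proof}

\begin{rem}
Our results are limited to finite dimensional spaces. Finite dimension is used in the compactness arguments of Proposition~\ref{prop:local} and in the choice of a minimal cone in Theorem~\ref{thm:real}. We have not been able to decide whether a space with the Radon--Nikod\'ym property and $n_a(X)>1/2$ must be finite dimensional. Corollary~\ref{cor:stable} also gives no estimate for $k$.
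\end{rem}

\end{document}
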